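# A short proof of the Dupont–Taflin theorem on fibered endomorphisms of $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupont and Taflin showed that the high-degree Green currents of an endomorphism of $\mathbb P^k$ preserving a fibration factor through the Green current of the base. Their proof rests on the extremality of Green currents, which comes from the theory of super-potentials. We give an elementary proof of the whole theorem. It rests on one observation: a function with $G\circ f=d\cdot G$ vanishes on every invariant set on which it is bounded. We also show that the hypothesis of the theorem is necessary, that it is equivalent to a dimension condition, and that it can fail.

## 1. Introduction

Let $1\le r<k$ and $q=k-r$. Let $f$ and $\theta$ be holomorphic endomorphisms of degree $d\ge2$ of $\mathbb P^k$ and $\mathbb P^r$. Let $\pi:\mathbb P^k\dashrightarrow\mathbb P^r$ be a dominant rational map, with indeterminacy set $I$, such that
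$$\pi\circ f=\theta\circ\pi .$$
Write $T$ and $T_\theta$ for the Green currents of $f$ and $\theta$, and $\mu_f=T^k$ and $\mu_\theta=T_\theta^r$ for their equilibrium measures. Put
$$J_p=\operatorname{supp}T^p,\qquad S=\frac{\pi^*T_\theta}{\|\pi^*T_\theta\|}.$$

**Theorem A** (Dupont–Taflin [DT, Theorem 1.1]). *Assume $I\cap J_q=\varnothing$. Then for $1\le j\le r$ the current $S^j$ is well defined, $S^j\ne T^j$, and*
$$T^{q+j}=T^q\wedge S^j .$$
*In particular $\mu_f=T^q\wedge S^r$, and $\pi_*\mu_f=\mu_\theta$.*

The condition $r<k$ is implicit in [DT]: for $r=k$ the hypothesis forces $S=T$.

### Previous work

Jonsson [J] obtained the decomposition of $\mu_f$ for polynomial skew products of $\mathbb C^2$. To my knowledge, the only proof of Theorem A in the literature is the original one. Later papers such as [DTa, Ta, AB] quote the result.

That proof starts from the inequality $T^q\wedge(\pi^*\omega_{\mathbb P^r})^j\le C\,T^q\wedge\omega_{\mathbb P^k}^j$. It pulls this back by $f^n$ and passes to the limit, which gives $T^q\wedge S^j\le C'\,T^{q+j}$. It then concludes by the theorem of Dinh and Sibony [DS1] that $T^{q+j}$ is extremal among invariant positive closed currents. The construction of $S^j$ and the passage to the limit use the Oka inequality of Fornæss and Sibony [FS] and Méo's continuity theorem for pull-backs [M].

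### What is new

We write $T-S=dd^cG$ with $G\circ f=d\cdot G$. The hypothesis says that $G$ is bounded on the invariant set $J_q$, so $G=0$ there. Hence $G\,T^q=0$, and applying $dd^c$ gives $T^q\wedge S=T^{q+1}$. All the assertions of Theorem A follow from this, including the existence of $S^j$.

| Assertion | Proof in [DT] | Proof here |
|---|---|---|
| $T^{q+j}=T^q\wedge S^j$ | domination, convergence of pull-backs, extremality | $G=0$ on $J_q$ |
| $S^j$ is well defined | bound on $\dim I$, Oka inequality | one integration by parts |
| $S^j\neq T^j$ | mass of $T^j\wedge S^{r+1-j}$ on analytic sets | one line from the identity |

For the linear fibration $[y:z]\mapsto[y]$, the function $G$ is the *relative Green function* of [DT, §5]. Its invariance is noted there, but it is used for Lyapunov exponents and not for Theorem A. The vanishing of an escape-rate function on the support of a Green current is familiar from polynomial dynamics [BJ, Si]. Our deduction of $\pi_*\mu_f=\mu_\theta$ from the identity is the one in [DT], written with test forms.

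Section 2 recalls the textbook facts we use, and Section 3 is the complete proof of Theorem A. Section 4, which is not needed for Theorem A, proves the following complement.

**Theorem B.** *The following are equivalent:*

* (a) $I\cap J_q=\varnothing$;
* (b) $\dim I=q-1$;
* (c) $T^q\wedge S=T^{q+1}$.

*They always hold when $r=1$. They can fail when $(k,r)=(3,2)$.*

The implications from (a) to (b) and (c) are in [DT]. Dupont and Taflin verify (a) for the linear fibration, and for $k=2$ using the classification in [DJ]. They remark that they know no example where (a) fails.

## 2. Standard facts

Let $\omega$ be the Fubini–Study form, with $dd^c$ normalized so that $\omega$ has potential $\log\|z\|$ and $\int\omega^k=1$. A positive current $R$ of bidimension $(s,s)$ has trace measure $R\wedge\omega^s$ and mass $\|R\|=\int R\wedge\omega^s$.

**Wedge products** ([BT], [De, Ch. III, §3]). Let $R$ be a positive closed current and $u$ a plurisubharmonic (psh) function. The product $dd^cu\wedge R:=dd^c(uR)$ is *well defined* if $u$ is locally integrable for the trace measure of $R$. This is also the meaning of the term in [DT]. The definition is local, and the product is positive, closed and supported in $\operatorname{supp}R$. On $\mathbb P^k$, masses multiply, by Stokes' theorem.

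When the potentials are continuous, products are always well defined and have the following properties.

* **(W1)** They are commutative, and continuous under locally uniform convergence of the psh potentials.
* **(W2)** On $\mathbb P^k$ we have $\int u\,dd^cv\wedge Q=\int v\,dd^cu\wedge Q$ if $Q$ is positive closed of bidimension $(1,1)$ and $u,v$ are differences of continuous $\omega$-psh functions.
* **(W3)** (Chern–Levine–Nirenberg.) If $u_1,\dots,u_p$ are continuous and psh, every psh function $\not\equiv-\infty$ is locally integrable for the trace measure of $dd^cu_1\wedge\dots\wedge dd^cu_p$. In particular this measure does not charge proper analytic sets.

**Green functions** ([Si], [DS2]). Let $F:\mathbb C^{k+1}\to\mathbb C^{k+1}$ be a homogeneous lift of $f$. It is a finite map with $F^{-1}(0)=\{0\}$. The functions $d^{-n}\log\|F^n\|$ converge uniformly on $\mathbb C^{k+1}\setminus\{0\}$ to a continuous psh function $G_F$, and
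$$G_F(\lambda z)=G_F(z)+\log|\lambda|,\qquad G_F\circ F=d\cdot G_F .$$
We set $G_F(0)=-\infty$. By definition, $G_F$ is a potential of $T$ in each affine chart. Thus
$$T=\omega+dd^cg,\qquad\text{where } g=G_F-\log\|\cdot\|\text{ is continuous on }\mathbb P^k .$$
The same holds for $\theta$, with a lift $\Theta$ and its Green function $G_\Theta$.

Finally, $f(J_p)\subset J_p$. Indeed, since $f^*T=d\cdot T$, the map $f$ sends non-critical points of $J_p$ into $J_p$, and these points are dense in $J_p$ by (W3).

## 3. Proof of Theorem A

Put $\Omega=\mathbb P^k\setminus I$. Lift $\pi$ to $P=(P_0,\dots,P_r)$, where the $P_i$ are homogeneous polynomials of degree $m$ without common factor. Then $I=\{P=0\}$ has codimension at least $2$.

The current $\pi^*T_\theta$ is the one with psh potential $G_\Theta\circ P$. It has mass $m$, and its potentials are continuous on $\Omega$. (This agrees with the definition by trivial extension in [DT], since a positive closed $(1,1)$-current has no mass on an analytic set of codimension at least $2$.)

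### Step 1. The relative Green function vanishes on $J_q$

The maps $P\circ F$ and $\Theta\circ P$ lift the same rational map. Their zero sets $F^{-1}(P^{-1}(0))$ and $P^{-1}(0)$ have codimension at least $2$, so neither map has a common factor. They therefore differ by a nonzero constant factor. After rescaling $\Theta$ we have $P\circ F=\Theta\circ P$. Define
$$G([z])=G_F(z)-\tfrac1m\,G_\Theta(P(z)).$$
This is a continuous function $\mathbb P^k\to(-\infty,+\infty]$ which is infinite exactly on $I$. It satisfies
$$dd^cG=T-S,\qquad G\circ f=d\cdot G. \tag{1}$$
Since $f$ is surjective, $\min G=d\cdot\min G$. Hence $G\ge0$.

We now use the hypothesis. Since $J_q$ is compact and disjoint from $I$, the number $M=\max_{J_q}G$ is finite. Since $f(J_q)\subset J_q$, we have $d\cdot M\le M$. Hence
$$G=0\quad\text{on }J_q. \tag{2}$$

### Step 2. The identity on $\Omega$

On $\Omega$, both $T$ and $S$ have continuous potentials. The coefficients of $T^q$ are measures carried by $J_q$, so (2) gives $G\,T^q=0$. Applying $dd^c$ gives $S\wedge T^q=T\wedge T^q$. By commutativity, in any product containing $T^q$ we may replace the factors $S$ by $T$ one at a time. So
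$$T^p\wedge S^j=T^{p+j}\quad\text{on }\Omega,\qquad\text{for } p\ge q,\ j\ge 0,\ p+j\le k. \tag{3}$$

### Step 3. Existence of $S^j$ and the identity on $\mathbb P^k$

We argue by induction, starting from $S^0=1$. Suppose that $S^j$ is well defined on $\mathbb P^k$, where $0\le j\le r$.

The positive current $T^q\wedge S^j$ has mass $1$. By (3) it agrees on $\Omega$ with $T^{q+j}$, which has mass $1$ and is supported in $J_q\subset\Omega$. No mass is left for $I$, so
$$T^q\wedge S^j=T^{q+j}\quad\text{on }\mathbb P^k. \tag{4}$$

Put $s=k-j\ge q$. Since $S=\omega+dd^c(g-G)$, the current $S^{j+1}$ is well defined as soon as $G$ is integrable for $\omega^s\wedge S^j$.

For $t>0$ put $G_t=\min(G,t)$. The current $S_t=T-dd^cG_t$ has the continuous psh potential $\max(\frac1mG_\Theta\circ P,\ G_F-t)$, so it is positive, of mass $1$. The current
$$Q=\sum_{a+b=s-1}\omega^a\wedge T^b\wedge S^j$$
is positive and closed, of bidimension $(1,1)$ and mass $s$. By telescoping and (4),
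$$dd^cg\wedge Q=(T-\omega)\wedge Q=\mu_f-\omega^s\wedge S^j .$$
By (2), $G_t$ vanishes on $\operatorname{supp}\mu_f\subset J_q$. So (W2) gives
$$\int G_t\;\omega^s\wedge S^j=-\int G_t\,dd^cg\wedge Q=\int g\,(S_t-T)\wedge Q\le 2s\max|g| .$$
Let $t\to\infty$. By monotone convergence $G$ is integrable, and the induction continues.

Thus $S^j$ is well defined and (4) holds for all $j\le r$. The case $j=r$ reads $\mu_f=T^q\wedge S^r$.

### Step 4. $S^j\ne T^j$

Let $\tau_n=d^{-n}(\theta^n)^*\omega_{\mathbb P^r}$. These are smooth semipositive forms whose potentials converge uniformly to those of $T_\theta$. So on $\Omega$ the potentials of $\pi^*\tau_n$ converge uniformly to those of $mS$. Since $\tau_n^{r+1}=0$ on $\mathbb P^r$, (W1) gives $S^{r+1}=0$ on $\Omega$.

Suppose that $S^j=T^j$ for some $1\le j\le r$. Then, by (3),
$$0=T^{q-1}\wedge S^{r+1}=T^{q-1+j}\wedge S^{r+1-j}=\mu_f\quad\text{on }\Omega .$$
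This contradicts $\mu_f(\Omega)=1$.

### Step 5. $\pi_*\mu_f=\mu_\theta$

The current $T^q$ is closed and has compact support in $\Omega$. So the linear form $\alpha\mapsto\int T^q\wedge\pi^*\alpha$, defined on smooth forms of top degree on $\mathbb P^r$, vanishes on exact forms. It therefore equals $c\int\alpha$ for some constant $c$.

Take $\alpha=\varphi\,\tau_n^r$ with $\varphi$ a smooth function, and let $n\to\infty$. By (W1) and (4),
$$m^r\int(\varphi\circ\pi)\,\mu_f=c\int\varphi\,\mu_\theta .$$
The choice $\varphi=1$ gives $c=m^r$. Hence $\pi_*\mu_f=\mu_\theta$, and Theorem A is proved. $\blacksquare$

## 4. Proof of Theorem B

The construction of $G$, the relations (1), the inequality $G\ge0$ and the positivity of $S_t$ did not use the hypothesis $I\cap J_q=\varnothing$. The product in (c) is always defined, since $T$ has continuous potentials. Theorem A gives (a) ⇒ (c).

**(c) ⇒ (a).** As $t\to\infty$ we have $S_t\to S$ weakly. Multiplication by $T$ is weakly continuous on positive closed currents, because $g$ is continuous. So (c) gives
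$$dd^c(G_tT^q)=T^{q+1}-T^q\wedge S_t\longrightarrow0 .$$
Consider the measures $\nu=T^q\wedge\omega^r$ and $\nu'=T^q\wedge d^{-r}f^*\omega^r$. By (W3), $G$ is integrable for both. Write $\omega^r-d^{-r}f^*\omega^r=dd^c\psi$ with $\psi$ smooth. Then
$$\int G\,\nu-\int G\,\nu'=\lim_{t\to\infty}\langle dd^c(G_tT^q),\psi\rangle=0 .$$
On the other hand $\nu'=d^{-k}f^*\nu$, so $f_*\nu'=\nu$, and (1) gives $\int G\,\nu=d\cdot\int G\,\nu'$. Hence $\int G\,\nu=0$. Since $G$ is continuous and nonnegative, it vanishes on $\operatorname{supp}\nu=J_q$. As $G=+\infty$ on $I$, this proves (a).

**(a) ⇒ (b).** The set $I$ is cut out by $r+1\le k$ equations, so it is nonempty and $\dim I\ge q-1$.

The current $\omega^q-T^q$ is exact. So on $U=\mathbb P^k\setminus J_q$ the form $\omega^q$ is exact as a current, and hence, by de Rham's theorem, as a smooth form. If $\dim I\geq q$, then $I\subset U$ contains a projective variety $Z$ of dimension $q$. Stokes' theorem gives $\deg Z=\int_Z\omega^q=0$, which is absurd.

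**(b) ⇒ (a).** We adapt a standard argument from polynomial dynamics (compare [Si]). Since $\dim I=q-1$, there is a linear map $L:\mathbb C^{k+1}\to\mathbb C^q$ whose projectivized kernel misses $I$. The function $h=\log\|L\|-G_F$ descends to $\mathbb P^k$ and is bounded near $I$. So it is bounded on the open neighborhood $V=\{G>t\}$ of $I$ when $t$ is large.

By (1) we have $f(V)\subset V$. Therefore
$$d^{-n}\log\|L\circ F^n\|-G_F=d^{-n}\,h\circ f^n\longrightarrow0\quad\text{uniformly on }V .$$
On $V$, the form $dd^c\log\|L\circ F^n\|$ is pulled back from $\mathbb P^{q-1}$, so its $q$-th power vanishes. By (W1), $T^q=0$ on $V$. This proves (a).

**The case $r=1$.** Here $q-1\le\dim I\le k-2=q-1$, so (b) holds.

**An example with $(k,r)=(3,2)$.** Let $f$ and $\theta$ raise each homogeneous coordinate to the power $d$, and let
$$\pi[x:y:z:w]=[xw:yz:yw]=[x/y:z/w:1].$$
This map is dominant and satisfies $\pi\circ f=\theta\circ\pi$. Its indeterminacy set is
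$$I=\{x=y=0\}\cup\{y=w=0\}\cup\{z=w=0\}.$$
This set has dimension $1$, whereas $q-1=0$. So (a), (b) and (c) all fail. Explicitly, the point $[0:0:1:1]$ lies in $I\cap J_1$, since $G_F=\log\max(|z|,|w|)$ near it. $\blacksquare$
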